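\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathbb H}
\newcommand{\UU}{\mathbb U}
\newcommand{\EP}{\mathcal E^{\rm P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}[2]{\medskip\noindent #1.\ \textbf{#2.}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}}
\allowdisplaybreaks

\begin{document}

\title{\textbf{The Fr\"ohlich dynamics at strong coupling\\ beyond times of order $\alpha^2$}}
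\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Fr\"ohlich time evolution of the Pekar state at large coupling $\alpha$. In strong coupling units, the Bogoliubov approximation of \cite{Mit21} was known to hold for $t\ll\alpha^2\ln\alpha$. We show that its error is at most a constant times $\alpha^{-1}+t^2\alpha^{-5}$ and that this bound is optimal, so that the range of validity is exactly $t\ll\alpha^{5/2}$. By treating translations exactly we obtain a second norm approximation, valid for $t\ll\alpha^4$, and this range is again optimal. It implies that on the time scale $\alpha^3$ the polaron spreads like a free particle with the Landau--Pekar mass. One ingredient is a proof that all nonzero frequencies of the phonon fluctuations exceed $1/2$, which rules out three-phonon resonances.
\end{abstract}

\noindent MSC class: 81Q05, 81Q15, 82C10\\
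Keywords: Fr\"ohlich polaron, strong coupling, long-time dynamics, effective mass

\section{Introduction and Main Results}

\noindent 1.1.\ \textbf{The model.} The Fr\"ohlich polaron consists of one electron coupled to the optical phonons of a polar crystal. Its Hilbert space is $\mathscr H=L^2(\R^3,\D x)\otimes\F$, with $\F$ the bosonic Fock space over $\mathfrak h=L^2(\R^3,\D k)$. In strong coupling units the Hamiltonian reads
\begin{equation}
H^{\rm F}_\alpha=p^2+\alpha^{-2}N+\alpha^{-1}\phi(G_x),\qquad G_x(k)=\frac{e^{-ikx}}{2\pi|k|},\qquad\alpha\ge1 .
\end{equation}
Here $p=-i\nabla_x$, $N$ is the number operator and $\phi(f)=a(f)+a^*(f)$, with $[a(f),a^*(g)]=\la f,g\ra$. The operator is defined by its quadratic form on the form domain $\mathcal Q$ of $p^2+N$ \cite{LY58}. It commutes with the total momentum $P=p+P_f$, where $P_f=\D\Gamma(k)$.

The Pekar functional
\[
\int|\nabla\varphi(x)|^2\,\D x-\frac12\iint\frac{|\varphi(x)|^2|\varphi(y)|^2}{|x-y|}\,\D x\,\D y,\qquad\|\varphi\|_{L^2}=1,
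\]
has a unique positive radial minimizer $\varphi_0$ \cite{Lie77}, and we denote the minimum by $\EP$. The function $\varphi_0$ is smooth and radially nonincreasing, and it decays exponentially \cite{Lie77,MV13}, as do its derivatives by elliptic regularity. Set
\[
f_0(k)=\la\varphi_0,G_x(k)\varphi_0\ra,\qquad h=p^2-\varphi_0^2*|x|^{-1}-\lambda,\qquad\lambda=\EP-\|f_0\|^2 .
\]
Then $h\ge0$, and $0$ is a simple isolated eigenvalue with eigenfunction $\varphi_0$. We write $R$ for the inverse of $h$ on $\{\varphi_0\}^\perp$, extended by $R\varphi_0=0$. With the Weyl operators $W(f)=\exp(a^*(f)-a(f))$ we consider the evolution
\begin{equation}
\Psi_\alpha(t)=e^{-iH^{\rm F}_\alpha t}\,\varphi_0\otimes W(\alpha f_0)^*\eta,\qquad\eta\in\F .
\end{equation}
The Pekar product state corresponds to the vacuum $\eta=\Omega$.

The first rigorous results on the strong coupling dynamics cover times $t\ll\alpha$ \cite{FS14,FG17}. Times $t\ll\alpha^2$ were reached in \cite{Gri17} for the Pekar state and in \cite{LRSS21} for nonstationary solutions of the Landau--Pekar equations. To go further, Mitrouskas \cite{Mit21} introduced the quadratic operator
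\begin{equation}
\HH=N-A,\qquad A=\la\varphi_0,\phi(G_x)R\,\phi(G_x)\varphi_0\ra_{L^2},
\end{equation}
which is essentially self-adjoint on $D(N)$ \cite[Prop.~1.1]{Mit21}, and the effective Hamiltonian $H_\alpha^{\varphi_0}=\EP+\alpha^{-2}W(\alpha f_0)^*\HH W(\alpha f_0)$. For the error
\begin{equation}
\Delta_\alpha(t,\eta)=\big\|\big(e^{-iH_\alpha^{\rm F}t}-e^{-iH_\alpha^{\varphi_0}t}\big)\,\varphi_0\otimes W(\alpha f_0)^*\eta\big\|
\end{equation}
he proved, for $\eta\in D(N^{5/2})$,
\begin{equation}\label{old}
\Delta_\alpha(t,\eta)\le C\alpha^{-1}\exp(c|t|\alpha^{-2}).
\end{equation}
This was extended to nonstationary data in \cite{LMRSS21}, see also \cite{FRS21}, with an error that again grows exponentially in $t/\alpha^2$. We know of no approximation that goes beyond times of order $\alpha^2\ln\alpha$. For mean-field Bose gases, the analogous exponential growth has recently been removed in a dispersive setting \cite{NRS25} and for the homogeneous confined gas \cite{BBM26}.

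The translational motion of the polaron, which is the main obstacle here, is well understood on the spectral side. At small momenta the energy-momentum relation is asymptotically a parabola with the mass $m\alpha^4$ predicted by Landau and Pekar \cite{LP48}, where
\begin{equation}
m=\frac23\|kf_0\|^2=\frac{4\pi}3\int\varphi_0^4\,\D x ;
\end{equation}
see \cite{MMS23,BS24,Bro24}. We shall recover this mass from the time evolution.

\sub{1.2}{Effective dynamics} Let $\mathfrak r=\{f\in\mathfrak h: f(-k)=\overline{f(k)}\}$. For $f\in\mathfrak h$ let $v_f(x)=\la G_x,f\ra$. This function lies in $L^6(\R^3)$ and is real if $f\in\mathfrak r$. Define an operator $K$ on $\mathfrak h$ and three vectors $\zeta_j\in\mathfrak r$ by
\[
\la f,Kg\ra=4\la v_f\varphi_0,R\,v_g\varphi_0\ra,\qquad\zeta_j=ik_jf_0 .
\]
Note that $\la\zeta_i,\zeta_j\ra=\frac m2\delta_{ij}$.

\begin{proposition}\label{prop:gap}
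$K$ is positive, injective and of trace class, and it leaves $\mathfrak r$ invariant. Its eigenspace for the eigenvalue $1$ is spanned by $\zeta_1,\zeta_2,\zeta_3$. All other eigenvalues are strictly smaller than $3/4$.
\end{proposition}

The operator $1-K$ is the Hessian of the Pekar field energy. With an unspecified constant below $1$ in place of $3/4$ the statement is known \cite{Len09,MMS23}. We need the value $3/4$.

Let $\mathfrak h_\perp=\{\zeta_1,\zeta_2,\zeta_3\}^\perp$, with Fock space $\F_\perp$ and number operator $N_\perp$. The operators
\[
Z_j=m^{-1}\phi(\zeta_j),\qquad\Pi_j=\phi(i\zeta_j)
\]
satisfy $[Z_i,\Pi_j]=i\delta_{ij}$. We identify $\F=L^2(\R^3,\D z)\otimes\F_\perp$ in such a way that $Z=z$ and $\Pi=-i\nabla_z$. Choose an orthonormal basis $(e_j)\subset\mathfrak r$ of $\mathfrak h_\perp$ with $(1-K)e_j=\omega_j^2e_j$. By Proposition \ref{prop:gap},
\begin{equation}\label{freq}
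\tfrac12<\omega_1\le\omega_2\le\dots<1,\qquad\sum\nolimits_j(1-\omega_j)<\infty .
\end{equation}
We have $N=\frac1{2m}\Pi^2+\frac m2Z^2-\frac32+N_\perp$ and $A=\frac m2Z^2+\frac14\sum_j(1-\omega_j^2)\phi(e_j)^2$. In terms of the quasi-particle operators $b_j=\frac12\big(\omega_j^{1/2}\phi(e_j)+i\omega_j^{-1/2}\phi(ie_j)\big)$ this gives
\begin{equation}\label{diag}
\HH=\frac{\Pi^2}{2m}+\HH_\perp,\qquad\HH_\perp=E_0+\sum_j\omega_jb_j^*b_j,\qquad E_0=-\frac32-\frac12\sum_j(1-\omega_j).
\end{equation}
Let $N_b=\sum_jb_j^*b_j$, and let $\Omega_b\in\F_\perp$ be the vacuum of the $b_j$. By a \emph{block} we mean a subspace $\mathcal V\subset\F_\perp$ obtained by prescribing the number of quasi-particles of each frequency, finitely many in total. The blocks are finite dimensional, $\HH_\perp$ is constant on each of them, and $\F_\perp$ is their orthogonal sum. We denote by $\mathscr C\subset\F$ the dense linear span of the vectors $g\otimes\xi$ with $g\in\mathcal S(\R^3)$ and $\xi$ in some block.

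For long times we modify the approximation of \cite{Mit21} in two ways. First we add a Doppler term:
\begin{equation}
\HH_\alpha=\HH-\frac1{m\alpha}\,\Pi\cdot\mathbb D,\qquad\mathbb D=\sum_{i,j:\ \omega_i=\omega_j}\la e_i,ke_j\ra\,b_i^*b_j .
\end{equation}
(The $e_j$ decay rapidly, see Lemma \ref{lem:smooth}.) On $L^2(\R^3)\otimes\mathcal V$ the operator $\HH_\alpha$ is a Hermitian matrix-valued function of $\Pi$. It is therefore self-adjoint and commutes with $\mathbb M=1+\Pi^2+N_b$.

The second and more important change concerns the embedding of $\F$ into $\mathscr H$. Fix a real function $\theta\in C_c^\infty(\R^3)$ with $\int\theta=1$ and set, for $\eta\in\mathscr C$,
\begin{equation}\label{defJ}
J_\alpha\eta=\int_{\R^3}e^{-i\alpha^{-1}z\cdot P}\Big(\varphi_0\otimes W(\alpha f_0)^*\,\theta(Z)\,e^{iz\cdot\Pi}\eta\Big)\D z .
\end{equation}
Thus the part of $\eta$ near $Z=z$ is moved to the origin and attached to the Pekar state, and the result is translated by $z/\alpha$.

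\begin{proposition}\label{prop:J}
The map $J_\alpha$ extends to $D(\mathbb M^2)\supset D(N^2)$, and $\|J_\alpha\eta\|\le C\|\mathbb M^2\eta\|$ uniformly in $\alpha$. For bounded Borel functions $F$ one has $J_\alpha F(\Pi)=F(P/\alpha)J_\alpha$. If $\eta\in\mathscr C$, then $\|J_\alpha\eta-\varphi_0\otimes W(\alpha f_0)^*\eta\|\le C_\eta\alpha^{-1}$.
\end{proposition}

\sub{1.3}{Main results} Our first theorem replaces \eqref{old} by the optimal bound, under a weaker assumption on $\eta$.

\begin{theorem}\label{thm:1}
{\rm(i)} There is a constant $C$ such that for all $\eta\in D(N^{3/2})$, $t\in\R$ and $\alpha\ge1$,
\begin{equation}\label{upper}
\Delta_\alpha(t,\eta)\le C\big(\alpha^{-1}+t^2\alpha^{-5}\big)\,\|(N+1)^{3/2}\eta\| .
\end{equation}
{\rm(ii)} For every nonzero $\eta\in D(N^{3/2})$ there are $c,\tau_0,\alpha_0>0$ such that for $\alpha\ge\alpha_0$ and $t\ge\tau_0\alpha^2$,
\begin{equation}\label{lower}
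\sup_{0\le s\le t}\Delta_\alpha(s,\eta)\ge c\,\min\{1,\,t^2\alpha^{-5}\}.
\end{equation}
\end{theorem}

Hence the approximation of \cite{Mit21} is accurate on the interval $[0,t_\alpha]$ if and only if $t_\alpha=o(\alpha^{5/2})$. The modified approximation lasts much longer. Let
\[
\widetilde\Delta_\alpha(t,\eta)=\big\|\Psi_\alpha(t)-e^{-i\EP t}J_\alpha\,e^{-i\alpha^{-2}\HH_\alpha t}\eta\big\| .
\]

\begin{theorem}\label{thm:2}
{\rm(i)} If $\eta\in D(N^2)$ and $t_\alpha=o(\alpha^4)$, then
\[
\lim_{\alpha\to\infty}\ \sup_{|t|\le t_\alpha}\widetilde\Delta_\alpha(t,\eta)=0 .
\]
{\rm(ii)} If $\eta\in\mathscr C$, then $\widetilde\Delta_\alpha(t,\eta)\le C_\eta(\alpha^{-1}+|t|\alpha^{-4})$ for all $t\in\R$ and $\alpha\ge1$.

\smallskip\noindent
{\rm(iii)} There are $\eta\in\mathscr C$ and $c,\sigma_0>0$ such that $\liminf_{\alpha\to\infty}\widetilde\Delta_\alpha(\sigma\alpha^4,\eta)\ge c\sigma$ for $0<\sigma\le\sigma_0$.
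\end{theorem}

As a consequence we can describe the electron without any moment assumption on $\eta$. We write $\varphi_y=\varphi_0(\cdot-y)$.

\begin{corollary}\label{cor}
Let $\eta\in\F$ be normalized, and let $\mu_\eta$ be the distribution of $\Pi/m$ in the state $\eta$. If $t_\alpha=o(\alpha^4)$, then
\[
\lim_{\alpha\to\infty}\ \sup_{|t|\le t_\alpha}\operatorname{Tr}_{L^2}\Big|\operatorname{Tr}_\F|\Psi_\alpha(t)\ra\la\Psi_\alpha(t)|-\int_{\R^3}|\varphi_{tv/\alpha^3}\ra\la\varphi_{tv/\alpha^3}|\,\mu_\eta(\D v)\Big|=0 .
\]
For the Pekar state, $\mu_\Omega(\D v)=(m/\pi)^{3/2}e^{-m|v|^2}\D v$.
\end{corollary}

To leading order the total momentum of the initial state is $\alpha\Pi$. The corollary therefore says that the polaron keeps its shape and moves with velocity $P/(m\alpha^4)$. In particular, the electron stays in the state $\varphi_0$ for $t=o(\alpha^3)$ and leaves it at times of order $\alpha^3$.

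\begin{remark}
Since $k$ is odd, $\mathbb D$ vanishes unless some eigenvalue of $K$ has eigenfunctions of both parities. We do not know whether this happens, and our results do not depend on the answer. We also do not obtain a rate in Theorem \ref{thm:2} for states outside $\mathscr C$.
\end{remark}

Section 2 begins with four preliminary lemmas. The two theorems are proved in Sections 2.2 and 2.3, the lemmas in Section 2.4, and the propositions and the corollary in Section 2.5.

\sub{1.4}{Notation} We put $\eps=\alpha^{-1}$, $\la z\ra=1+|z|$ and $\iota\eta=\varphi_0\otimes\eta$, and we use the slow time $\tau=\eps^2t$. All proofs take place after conjugation with $W(\alpha f_0)$. The shift relation $W(f)^*a(g)W(f)=a(g)+\la g,f\ra$ gives
\begin{align}
H&:=W(\alpha f_0)(H_\alpha^{\rm F}-\EP)W(\alpha f_0)^*=h+\eps\Phi+\eps^2N,\qquad\Phi=\phi(G_x-f_0),\\
\mathcal P&:=\eps\,W(\alpha f_0)PW(\alpha f_0)^*=\Pi+\eps P .
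\end{align}
These operators commute. Moreover $\iota^*\Phi\iota=0$, $A=\iota^*\Phi R\Phi\iota$ and $hR=1-\iota\iota^*$. We set $\UU(\tau)=e^{-i\alpha^2\tau H}$ and $\mathcal J=W(\alpha f_0)J_\alpha$. The translates of $f_0$, $h$ and $R$ are $f_y=e^{-iky}f_0$, $h_y=e^{-iyp}he^{iyp}$ and $R_y=e^{-iyp}Re^{iyp}$. We write $\phi_\perp(f)$ for the field operator of the component of $f$ in $\mathfrak h_\perp$. Finally, $\F^\infty=\bigcap_nD(N^n)$, $\|\Psi\|_{\pm1}=\|(1+p^2)^{\pm1/2}\Psi\|$, and for $b,n\in\mathbb N_0$,
\[
\|\xi\|_{b,n}=\sum_{|\gamma|\le n}\big\|\la Z\ra^b\,\Pi^\gamma(N_\perp+1)^{(n-|\gamma|)/2}\xi\big\| .
\]
Constants never depend on $\alpha$ or on time.

\sub{1.5}{Sketch of the proof} By \eqref{diag}, the only quantity that grows under $e^{-i\tau\HH}$ is $Z$, and it grows linearly. It measures the displacement $y=\eps z$ of the polaron. The field of the displaced polaron differs from the original one by
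\begin{equation}\label{defd}
d(z):=\alpha(f_0-f_{\eps z})=z\cdot\zeta+r(z),\qquad r(z)=\tfrac\eps2(k\cdot z)^2f_0+O(\eps^2|z|^3).
\end{equation}
The quadratic theory sees only the tangent vector $z\cdot\zeta$. The curvature term $r(z)$ has size $\eps\tau^2=t^2\alpha^{-5}$, which explains Theorem \ref{thm:1}. In the proof we shift the field by $r(Z)$ and let the electron follow it adiabatically. The remaining error is only $\eps\la\tau\ra$ per unit of slow time, and no Gronwall argument is needed.

For Theorem \ref{thm:2} we subtract $\mathcal P^2/2m$ from $\alpha^2H$. This costs nothing, since $\mathcal P$ is conserved, and it removes the spreading. We then construct quasimodes of the difference. At order $\eps$ one meets terms that are cubic in the $b_j$ and $b_j^*$. They are nonresonant, because $\omega_i+\omega_j-\omega_l\ge2\omega_1-1>0$. What is left at this order is the Doppler term, so the error per unit of slow time is $\eps^2$.

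\begin{remark}
Several of these ideas have predecessors. Collective coordinates for the polaron go back to Bogoliubov \cite{Bog50}, see also \cite{Gro76}. Superpositions of translated Pekar states serve as trial states in \cite{MMS23}, and a linear function of the momentum is subtracted from the Hamiltonian in \cite{BS24}. The adiabatic expansion is that of \cite{Mit21}, and quasimodes of all orders were built for the confined polaron in \cite{BM25}. The scaling identity and the decomposition into angular momentum sectors in the proof of Proposition \ref{prop:gap} are used in \cite{Len09} to prove nondegeneracy.
\end{remark}

\section{Proofs}

\noindent 2.1.\ \textbf{Preliminary Lemmas.} The first lemma collects standard bounds.

\begin{lemma}\label{lem:basic}
{\rm(i)} $\|(N+1)^n\phi(G_x)\Psi\|_{-1}\le C_n\|(N+1)^{n+1/2}\Psi\|_1$ for $n\ge0$.

\smallskip\noindent
{\rm(ii)} The maps $y\mapsto\varphi_y\in H^1$, $y\mapsto f_y\in\mathfrak h$ and $y\mapsto R_y\in\mathscr L(H^{-1},H^1)$ are smooth, and they are bounded together with all derivatives.

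\smallskip\noindent
{\rm(iii)} There are $c,C_0>0$ such that $H+C_0\ge1+cp^2$.

\smallskip\noindent
{\rm(iv)} The norms $\|(N_\perp+1)^n\xi\|$ and $\|(N_b+1)^n\xi\|$ are equivalent for every $n\ge0$. The group $e^{-i\tau\HH_\perp}$ is uniformly bounded on $D(N^n)$, and
\begin{equation}\label{growth}
\|e^{-i\tau\HH}\eta\|_{b,n}\le C_{b,n}\la\tau\ra^b\,\|(N+1)^{(b+n)/2}\eta\| .
\end{equation}
\end{lemma}

Put $\|\Psi\|_+=\|(H+C_0)^{1/2}\Psi\|$ and $\|\Psi\|_*=\|(H+C_0)^{-1/2}\Psi\|$. By (iii) we have $\|\Psi\|_1\le C\|\Psi\|_+$ and $\|\Psi\|_*\le C\|\Psi\|_{-1}$. The following version of Duhamel's formula allows for remainders that are not square integrable.

\begin{lemma}\label{lem:duh}
If $u\in C^1(\R;\mathscr H)\cap C(\R;\mathcal Q)$, then
\[
\|u(\tau)-\UU(\tau)u(0)\|_+\le\|Hu(\tau)\|_*+\|Hu(0)\|_*+C_0\Big|\int_0^\tau\|(i\partial_s-\alpha^2H)u(s)\|_*\,\D s\Big| .
\]
\end{lemma}

Let $\mathscr D$ be the space of $\xi\in\F$ with $\|N^nP_f^\gamma\xi\|<\infty$ for all $n,\gamma$. Similarly, let $\mathscr D^{\pm1}$ consist of the $\Psi$ with $\|N^nP^\gamma\Psi\|_{\pm1}<\infty$ for all $n,\gamma$.

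\begin{lemma}\label{lem:smooth}
{\rm(i)} We have $\iota:\mathscr D\to\mathscr D^1$, $\iota^*:\mathscr D^{-1}\to\mathscr D$, $\Phi:\mathscr D^1\to\mathscr D^{-1}$ and $R:\mathscr D^{-1}\to\mathscr D^1$. The operators $N,\Pi,P$ leave $\mathscr D^{\pm1}$ invariant.

\smallskip\noindent
{\rm(ii)} If $F\in C_c^\infty(\R)$, then $F(\HH_\perp)\mathscr D\subset\mathscr D$.

\smallskip\noindent
{\rm(iii)} We have $\la k\ra^ne_j\in\mathfrak h$ for all $j,n$, and $\mathscr C\subset\mathscr D$. If $P_\perp$ is the second quantization of the compression of $k$ to $\mathfrak h_\perp$, then on $\mathscr D$
\begin{equation}\label{Pf}
P_{f,i}=P_{\perp,i}+\sum_{j=1}^3\Big(Z_j\,\phi(ik_ik_jf_0)-\frac1m\Pi_j\,\phi(k_ik_jf_0)\Big),\qquad k_ik_jf_0\in\mathfrak h_\perp .
\end{equation}
\end{lemma}

Translations factorize as $e^{-iz\cdot\mathcal P}=e^{-i\eps z\cdot p}\otimes S_z$. Here $S_z=W(d(z))e^{-i\eps z\cdot P_f}$ is a unitary group on $\F$, with $d(z)$ as in \eqref{defd}.

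\begin{lemma}\label{lem:overlap}
For $n\in\mathbb N$ and $z\in\R^3$,
\begin{align}
|\la\xi,S_z\xi'\ra|&\le C_n\big(\la z\ra^{-2n}+\eps^{2n}\big)\,\|(N+1)^n\xi\|\,\|(N+1)^n\xi'\|,\label{ov1}\\
\|(S_z-e^{-iz\cdot\Pi})\xi\|&\le C\eps\la z\ra^2\big(\|P_f\xi\|+\|(N+1)^{1/2}\xi\|\big).\label{ov2}
\end{align}
\end{lemma}

\sub{2.2}{Proof of Theorem \ref{thm:1}} Let $\eta_\tau=e^{-i\tau\HH}\eta$. We have to estimate
\[
\Delta(\tau):=\Delta_\alpha(\alpha^2\tau,\eta)=\|\UU(\tau)\iota\eta-\iota\eta_\tau\| .
\]

\step{Step 1: Shift of the field} In the representation $\F=L^2(\D z)\otimes\F_\perp$,
\[
H=h+2\eps\la G_x-f_0,z\cdot\zeta\ra+\eps\phi_\perp(G_x-f_0)+\eps^2\Big(\frac{\Pi^2}{2m}+N_\perp+\|z\cdot\zeta\|^2-\frac32\Big).
\]
Write $y=\eps z$, and decompose the function $r(z)\in\mathfrak r$ from \eqref{defd} as $r=r_\parallel+r_\perp$, with $r_\perp\in\mathfrak h_\perp$ and $r_\parallel$ in the span of the $\zeta_j$. The even function $(k\cdot z)^2f_0$ is orthogonal to the $\zeta_j$. Taylor's formula therefore gives, for all $z$ and all multi-indices $\beta$,
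\begin{equation}\label{taylor}
\|\partial^\beta r\|\le C_\beta\,\eps\la z\ra^{(2-|\beta|)_+},\qquad\|\partial^\beta r_\parallel\|+\big\|r_\perp-\tfrac\eps2(k\cdot z)^2f_0\big\|\le C_\beta\,\eps^2\la z\ra^3 .
\end{equation}
Let $\mathcal T$ be the unitary operator on $\F$ that acts at fixed $z$ as
\[
W(r_\perp(z))=e^{-i\phi(ir_\perp(z))} .
\]
The operators $\phi(if)$ with $f\in\mathfrak r$ commute with each other. Hence $\mathcal T^*\Pi\mathcal T=\Pi+\mathcal A$ with $\mathcal A=-\phi(i\nabla r_\perp)$. In the other terms of $H$, conjugation by $\mathcal T$ replaces $z\cdot\zeta$ by $d-r_\parallel$ and adds $\eps^2\phi_\perp(d)$. Since $h+2\eps\la G_x-f_0,d\ra+\eps^2\|d\|^2=h_y$, we obtain
\begin{gather*}
\mathcal T^*H\mathcal T=h_y+\eps\Phi_z+\eps^2\mathcal N,\\
\Phi_z=\phi_\perp(G_x-f_y)-2\la G_x-f_y,r_\parallel\ra,\qquad\mathcal N=\frac{(\Pi+\mathcal A)^2}{2m}+N_\perp+\|r_\parallel\|^2-\frac32 .
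\end{gather*}

\step{Step 2: Adiabatic expansion} Define maps from $\F^\infty$ to $\mathcal Q$, acting at fixed $z$, by
\[
U_0=\varphi_y,\qquad U_1=-R_y\Phi_z\varphi_y,\qquad U_2=R_y\Phi_zR_y\Phi_z\varphi_y,\qquad\mathcal U=U_0+\eps U_1+\eps^2U_2 .
\]
Put $A_z=\la\varphi_y,\Phi_zR_y\Phi_z\varphi_y\ra_{L^2}$. Because $\la\varphi_y,\Phi_z\varphi_y\ra_{L^2}=0$, we have $h_yU_1+\Phi_zU_0=0$ and $h_yU_2+\Phi_zU_1=-U_0A_z$. Also $\HH=\frac1{2m}\Pi^2+N_\perp-\frac32-A_0$. It follows that
\begin{equation}\label{intertw}
\alpha^2H\,\mathcal T\mathcal U=\mathcal T(\mathcal U\HH+\mathcal R),
\end{equation}
with the remainder
\begin{align*}
\mathcal R={}&U_0\big(A_0-A_z+\|r_\parallel\|^2\big)+\frac1{2m}\big((\Pi+\mathcal A)^2U_0-U_0\Pi^2\big)\\
&+\eps\big(\Phi_zU_2+\mathcal NU_1-U_1\HH\big)+\eps^2\big(\mathcal NU_2-U_2\HH\big).
\end{align*}

\step{Step 3: Estimate of the remainder} We say that an operator $B$ has \emph{size} $(a,b,n)$ if $\|B\xi\|_{b',n'}\le C\eps^a\|\xi\|_{b+b',n+n'}$ for all $b',n'$. In the electron variable it is understood that $\Phi_z$ maps $H^1$ to $H^{-1}$ and that $R_y$ maps back. Sizes add under composition. By Lemma \ref{lem:basic} and \eqref{taylor} we have the following sizes:
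\[
\begin{array}{ll}
\Pi_j,\ \ (N_\perp+1)^{1/2},\ \ \phi_\perp(G_x-f_y):&(0,0,1),\\[1mm]
\mathcal A_j:&(1,1,1),\\[1mm]
\la G_x-f_y,r_\parallel\ra,\ \ \la\zeta_j,r_\parallel\ra:&(2,3,0).
\end{array}
\]
We call these factors \emph{elementary}. Furthermore, $\varphi_y$ and $R_y$ have size $(0,0,0)$, the derivative $\nabla_z\varphi_y$ has size $(1,0,0)$, and $\varphi_y-\varphi_0$ and $R_y-R$ have size $(1,1,0)$.

Call $(a,b,n)$ \emph{admissible} if $a\ge1$, $b\le2a-1$ and $b+n\le3a$. Every elementary factor satisfies $b\le2a$ and $b+n\le3a+1$. So for $j\ge1$, the product of $\eps^j$ and at most $j+2$ elementary factors is admissible. This covers the second line of $\mathcal R$, because each term of $U_j$ contains $j$ elementary factors and each term of $\mathcal N$ or $\HH$ at most two.

For the first line, note that the $x$-independent part of $\Phi_z$ drops out of $A_z$, since $R_y\varphi_y=0$. Hence $A_0-A_z+\|r_\parallel\|^2$ is a sum of terms of sizes $(1,1,2)$, $(2,3,1)$ and $(4,6,0)$. The operator $(\Pi+\mathcal A)^2U_0-U_0\Pi^2$ is a sum of terms of sizes $(1,1,2)$ and $(2,2,2)$. All these sizes are admissible. The same counting shows that $\mathcal U-\iota$ and $\eps^2\mathcal U\HH$ are finite sums of admissible terms.

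Let $a_0$ be the largest value of $a$ that occurs. For $T\ge1$ and $\eta\in\F^\infty$ put
\[
\delta(T,\eta)=\sum_{a=1}^{a_0}(\eps T^2)^a\,\|(N+1)^{3a/2}\eta\| .
\]
If $(a,b,n)$ is admissible and $|s|\le T$, then \eqref{growth} gives $\eps^a\|\eta_s\|_{b,n}\le CT^{-1}\delta(T,\eta)$. We now apply Lemma \ref{lem:duh} to $u(s)=\mathcal T\mathcal U\eta_s$, using \eqref{intertw} and the fact that $\mathcal T$ commutes with $p$. Afterwards we replace $\mathcal U$ by $\iota$. The result is
\begin{equation}\label{local}
\|\UU(s'-s)\,\iota\mathcal T\eta_s-\iota\mathcal T\eta_{s'}\|\le C\,\frac{\la s'-s\ra}{T}\,\delta(T,\eta),\qquad|s|,|s'|\le T .
\end{equation}

\step{Step 4: The upper bound} Let $T=\la\tau\ra$. By \eqref{taylor} and \eqref{growth},
\[
\|(\mathcal T-1)\eta_s\|\le C\eps\|\eta_s\|_{2,1}\le C\delta(T,\eta),\qquad|s|\le T .
\]
Together with \eqref{local} this gives $\Delta(\tau)\le C\delta(T,\eta)$ for $\eta\in\F^\infty$.

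Now let $\eta\in D(N^{3/2})$. Split it as $\eta'+\eta''$, where $\eta'$ is the part on which $\eps T^2(N+1)^{3/2}\le1$. Then
\[
\delta(T,\eta')\le a_0\,\eps T^2\|(N+1)^{3/2}\eta\|,\qquad\|\eta''\|\le\eps T^2\|(N+1)^{3/2}\eta\| .
\]
Using unitarity for $\eta''$, we arrive at \eqref{upper}.

\step{Step 5: The lower bound} Suppose first that $0\ne\eta\in\F^\infty$, and let $1\le\tau\le\alpha^{1/2}$. In this step the $O$-terms refer to the norm and may depend on $\eta$. Define
\[
\mathbb B=\frac1{2m^2}\sum_{i,j=1}^3\Pi_i\Pi_j\,\phi(ik_ik_jf_0).
\]
We expand $\mathcal T$ to first order and use \eqref{taylor}, \eqref{growth} and $Z\eta_s=e^{-is\HH}(Z+s\Pi/m)\eta$. For $s\in\{\tau,\tau+1\}$ this gives
\[
\mathcal T\eta_s=\eta_s-i\eps\tau^2\,\mathbb B\eta_s+O(\eps\tau+\eps^2\tau^4).
\]
By \eqref{local}, $\UU(1)\iota\mathcal T\eta_\tau=\iota\mathcal T\eta_{\tau+1}+O(\eps\tau)$. Next, the vector $e^{i\tau\HH}\mathbb B\eta_\tau=e^{i\tau\HH_\perp}\mathbb Be^{-i\tau\HH_\perp}\eta$ is bounded in $D(N^{3/2})$ uniformly in $\tau$. Applying \eqref{upper} to it at the slow times $\tau$ and $\tau+1$, we get $\UU(1)\iota\mathbb B\eta_\tau=\iota e^{-i\HH}\mathbb B\eta_\tau+O(\eps\tau^2)$. These three relations combine to
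\begin{equation}\label{onestep}
\UU(1)\iota\eta_\tau-\iota\eta_{\tau+1}=i\eps\tau^2\,\iota\,e^{-i\HH}\big(\mathbb B-e^{i\HH}\mathbb Be^{-i\HH}\big)\eta_\tau+O(\eps\tau+\eps^2\tau^4).
\end{equation}
The norm of the left side is at most $\Delta(\tau)+\Delta(\tau+1)$.

To bound the right side from below, we diagonalize $\Pi$. At $\Pi=v$, the operator $\mathbb B-e^{i\HH}\mathbb Be^{-i\HH}$ equals $\phi(w_v)$, where
\[
w_v=\frac1{2m^2}\big(i(1-\cos\omega)+\omega\sin\omega\big)(k\cdot v)^2f_0,\qquad\omega=\sqrt{1-K} .
\]
By \eqref{freq}, $\|w_v\|\ge c|v|^2$. The relation $[\phi(w),\phi(iw)]=2i\|w\|^2$ implies
\[
\|w\|\,\|\xi\|^2\le2\,\|\phi(w)\xi\|\,\|(N_\perp+1)^{1/2}\xi\|,\qquad\xi\in\F_\perp .
\]
We integrate this over $v$, and use the Cauchy--Schwarz inequality, \eqref{growth} and the conservation of $\Pi$. With a universal constant $c_1>0$, \eqref{onestep} then yields
\[
\Delta(\tau)+\Delta(\tau+1)\ge\eps\tau^2\Big(c_1\ell(\eta)-C_\eta\big(\tau^{-1}+\eps\tau^2\big)\Big),\qquad\ell(\eta)=\frac{\|\Pi\eta\|^2}{\|(N+1)^{1/2}\eta\|}.
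\]

Now let $0\neq\eta\in D(N^{3/2})$. Then $\ell(\eta)>0$, because $\Pi$ has no eigenvectors. Choose $\eta'\in\F^\infty$ so close to $\eta$ in $D(N^{3/2})$ that $\ell(\eta')\ge\ell(\eta)/2$ and that, by \eqref{upper}, $\eta-\eta'$ contributes at most $c_1\ell(\eta)\eps\tau^2/4$. We conclude that there are $\tau_1\ge1$, $\sigma\in(0,1]$ and $c>0$ such that
\[
\Delta(\tau)+\Delta(\tau+1)\ge c\,\eps\tau^2\qquad\text{for }\tau_1\le\tau\le(\sigma\alpha)^{1/2}.
\]
The choice $\tau=\min\{\eps^2t-1,(\sigma\alpha)^{1/2}\}$ gives \eqref{lower}, with $\tau_0=\tau_1+1$ and $\alpha_0=\tau_1^2/\sigma$.\hfill$\square$

\sub{2.3}{Proof of Theorem \ref{thm:2}} Fix a block $\mathcal V$. Let $E$ be the value of $\HH_\perp$ on $\mathcal V$, and let $\mathbb P_E$ be the spectral projection of $\HH_\perp$ for $\{E\}$. We construct quasimodes for the operator $\mathcal L=\alpha^2H-\mathcal P^2/2m-E$. It has the expansion
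\begin{gather*}
\eps^2\mathcal L=h+\eps\Phi+\eps^2L_2+\eps^3L_3+\eps^4L_4,\\
L_2=N-\frac{\Pi^2}{2m}-E,\qquad L_3=-\frac{\Pi\cdot P+P\cdot\Pi}{2m},\qquad L_4=-\frac{P^2}{2m}.
\end{gather*}
We have $L_2-A=\HH_\perp-E$. Since $\la\varphi_0,p\varphi_0\ra=0$, the relevant operator at the next order is
\[
\HH_1:=\iota^*(\Phi R\Phi R\Phi+L_3)\iota=A^{(3)}-\frac{\Pi\cdot P_f+P_f\cdot\Pi}{2m},\qquad A^{(3)}=\iota^*\Phi R\Phi R\Phi\iota .
\]
By Lemma \ref{lem:smooth} it maps $\mathscr D$ to itself.

\step{Step 1: Absence of small divisors} Let $\xi\in\mathcal S(\R^3)\otimes\mathcal V$. Expanding $\Phi$ and $P_f$ in the basis $(e_j)$, we see that $\HH_1$ is a sum of monomials of degree at most three in the $b_j,b_j^*$, with coefficients depending on $Z$ and $\Pi$. So every occupation number component of $\HH_1\xi$ arises from one of $\xi$ by adding $n_+$ and removing $n_-$ quasi-particles, where $n_++n_-\le3$. Let $E'$ be its energy with respect to $\HH_\perp$.

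If $n_+\ne n_-$, then $|E'-E|\ge2\omega_1-1>0$ by \eqref{freq}. If $n_+=n_-=1$, then $E'-E=\omega_i-\omega_j$, with $\omega_j$ one of the finitely many frequencies occupied in $\mathcal V$. The frequencies accumulate only at $1$, so the nonzero values of this difference stay away from zero. Consequently $E'=E$ occurs only for components in $L^2(\R^3)\otimes\mathcal V$, and there is a $c_{\mathcal V}>0$ such that $c_{\mathcal V}\le|E'-E|\le3$ for all other components.

Choose a real $F\in C_c^\infty(\R)$ with $F(E)=0$ and $F(s)=(s-E)^{-1}$ for $c_{\mathcal V}\le|s-E|\le3$. By Lemma \ref{lem:smooth},
\begin{equation}\label{cohom}
\xi':=-F(\HH_\perp)\HH_1\xi\in\mathscr D,\qquad(\HH_\perp-E)\xi'+\HH_1\xi=\mathbb P_E\HH_1\xi .
\end{equation}

\step{Step 2: Quasimodes} Put $\chi=\sum_{j=0}^3\eps^j\chi_j$, where
\[
\chi_0=\iota\xi,\quad\chi_1=\iota\xi'-R\Phi\chi_0,\quad\chi_2=-R\Phi\chi_1,\quad\chi_3=-R(\Phi\chi_2+L_2\chi_1+L_3\chi_0).
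\]
These vectors lie in $\mathscr D^1$ and do not depend on $\eps$. From $hR=1-\iota\iota^*$ and $\iota^*\Phi\iota=0$ we find $h\chi_0=0$, $h\chi_1+\Phi\chi_0=0$ and
\begin{align*}
h\chi_2+\Phi\chi_1+L_2\chi_0&=\iota(\HH_\perp-E)\xi=0,\\
h\chi_3+\Phi\chi_2+L_2\chi_1+L_3\chi_0&=\iota\big((\HH_\perp-E)\xi'+\HH_1\xi\big).
\end{align*}
With \eqref{cohom} we obtain, in the norm $\|\cdot\|_{-1}$,
\begin{equation}\label{quasi}
\mathcal L\chi=\eps\,\iota\,\mathbb P_E\HH_1\xi+\eps^2\varrho+O(\eps^3),\qquad\varrho=\Phi\chi_3+L_2\chi_2+L_3\chi_1+L_4\chi_0 .
\end{equation}

\step{Step 3: The resonant term} We claim that
\begin{equation}\label{res}
\mathbb P_E\HH_1\xi=-\frac1m\,\Pi\cdot\mathbb D\,\xi .
\end{equation}
By Step 1 it suffices to compute the compression of $\HH_1$ to $L^2(\R^3)\otimes\mathcal V$. Terms of odd degree in the $b_j,b_j^*$ do not contribute to it. In view of \eqref{Pf}, the compression of $P_f$ is thus that of $P_\perp=\sum_{i,j}\la e_i,ke_j\ra a^*(e_i)a(e_j)$. We have $a(e_j)=c_jb_j+s_jb_j^*$, with real coefficients that depend only on $\omega_j$ and satisfy $c_j^2-s_j^2=1$. The matrix $\la e_i,ke_j\ra$ is antisymmetric, since $ike_j\in\mathfrak r$. Hence the compression of $P_f$ is
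\[
\sum_{\omega_i=\omega_j}\la e_i,ke_j\ra\big(c_i^2\,b_i^*b_j+s_i^2\,b_ib_j^*\big)=\mathbb D .
\]

The compression of $A^{(3)}$ is a matrix-valued polynomial in $Z$. Its constant term is cubic in the $b_j,b_j^*$ and therefore vanishes. Let $\chi,\tilde\chi$ be the quasimodes belonging to $\xi,\tilde\xi\in\mathcal S(\R^3)\otimes\mathcal V$. Since $\mathcal L$ commutes with $\mathcal P$, we have $\la\mathcal L\tilde\chi,\mathcal P\chi\ra=\la\mathcal P\tilde\chi,\mathcal L\chi\ra$. By \eqref{quasi}, the terms of order $\eps$ in this identity give
\[
\la\HH_1\tilde\xi,\Pi\xi\ra=\la\Pi\tilde\xi,\HH_1\xi\ra .
\]
So the compression of $\HH_1$ commutes with $\Pi$. The polynomial in $Z$ must then be constant, hence zero. This proves \eqref{res}.

\step{Step 4: Proof of (i) and (ii)} Let $(\xi_a)$ be an orthonormal basis of $\mathcal V$, let $g\in\mathcal S(\R^3)$, and let $\chi^a$ be the quasimode belonging to $g\otimes\xi_a$. For $v\in\R^3$ let $\Lambda(v)$ be the Hermitian matrix of $\frac{v^2}{2m}+E-\frac\eps m\,v\cdot\mathbb D$ in this basis, and put $M(\tau,v)=e^{-i\tau\Lambda(v)}$. We have $\mathcal P\chi^b=\iota(\Pi g\otimes\xi_b)+O(\eps)$. Thus \eqref{quasi} and \eqref{res} give
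\[
\alpha^2H\chi^a=\sum_b\Lambda_{ba}(\mathcal P)\chi^b+\varrho^a,\qquad\|\varrho^a\|_{-1}\le C\eps^2 .
\]
The operators $M_{ba}(\tau,\mathcal P)$ are contractions that commute with $H$. Therefore the function $u(\tau)=\sum_bM_{ba}(\tau,\mathcal P)\chi^b$ satisfies
\[
\|(i\partial_\tau-\alpha^2H)u\|_*=\Big\|\sum_bM_{ba}(\tau,\mathcal P)\varrho^b\Big\|_*\le C\eps^2,\qquad\|Hu\|_*\le\sum_b\|H\chi^b\|_*\le C\eps^2 .
\]
Lemma \ref{lem:duh} now shows that
\begin{equation}\label{long}
\|\UU(\tau)\chi^a-u(\tau)\|_+\le C\eps^2\la\tau\ra .
\end{equation}
On the other hand $\chi^b=\iota(g\otimes\xi_b)+O(\eps)$. By Proposition \ref{prop:J}, uniformly in $\tau$,
\begin{equation}\label{Ju}
\mathcal Je^{-i\tau\HH_\alpha}(g\otimes\xi_a)=\sum_bM_{ba}(\tau,\mathcal P)\,\mathcal J(g\otimes\xi_b)=u(\tau)+O(\eps).
\end{equation}
By linearity, \eqref{long} and \eqref{Ju} prove (ii).

Since $\HH_\alpha$ commutes with $\mathbb M$, Proposition \ref{prop:J} also gives $\widetilde\Delta_\alpha(t,\eta)\le C\|\mathbb M^2\eta\|$ for all $t$ and $\alpha$. As $\mathscr C$ is a core for $\mathbb M^2$, part (i) follows from (ii).

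\step{Step 5: Proof of (iii)} Take $\mathcal V=\mathbb C\Omega_b$, on which $\mathbb D=0$, and $\eta=\xi=g\otimes\Omega_b$ with $\|g\|=1$. Let $\chi(\tau)=e^{i\tau\Lambda(\mathcal P)}\UU(\tau)\chi$. By \eqref{Ju} and \eqref{long},
\[
\widetilde\Delta_\alpha(\alpha^2\tau,\eta)=\|\chi(\tau)-\chi\|+O(\eps),\qquad\|\chi(\tau)-\chi\|_+\le C\eps^2\la\tau\ra .
\]
With \eqref{quasi} it follows that
\[
\frac{\D}{\D\tau}\la\chi(\tau),\chi\ra=i\la\chi(\tau),\mathcal L\chi\ra=i\eps^2\Big(\la\iota\xi,\varrho\ra+O\big(\eps+\eps^2\la\tau\ra\big)\Big).
\]
Integrating up to $\tau=\sigma\alpha^2$, we obtain
\[
\liminf_{\alpha\to\infty}\widetilde\Delta_\alpha(\sigma\alpha^4,\eta)\ge\sigma|\la\iota\xi,\varrho\ra|-C\sigma^2 .
\]
It remains to find a $g$ with $\la\iota\xi,\varrho\ra\ne0$. Inserting the definitions of the $\chi_j$ gives
\begin{align*}
\la\iota\xi,\varrho\ra={}&-\la\HH_1\xi,F(\HH_\perp)\HH_1\xi\ra\\
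&+\big\la\iota\xi,\big(\Phi RL_2R\Phi-\Phi R\Phi R\Phi R\Phi-\Phi RL_3-L_3R\Phi+L_4\big)\iota\xi\big\ra .
\end{align*}
Let $\xi=e^{iv\cdot Z}\xi_0$ with $\xi_0=g_0\otimes\Omega_b$ fixed and $|v|$ large. Conjugation by $e^{iv\cdot Z}$ leaves $\Phi$, $R$, $L_2$ and $\HH_\perp$ unchanged. It replaces $\Pi$ by $\Pi+v$ and, by \eqref{Pf}, $P_{f,i}$ by $P_{f,i}-m^{-1}\phi(k_i(k\cdot v)f_0)$. So the second line is $O(|v|^2)$, while
\[
e^{-iv\cdot Z}\HH_1\xi=m^{-2}\phi\big((k\cdot v)^2f_0\big)\xi_0+O(|v|).
\]
The leading term is a state with one quasi-particle, and its norm is at least $c|v|^2$. On such states $F(\HH_\perp)\ge1$. Hence $\la\iota\xi,\varrho\ra=-\la\HH_1\xi,F(\HH_\perp)\HH_1\xi\ra+O(|v|^2)$ has modulus at least $c|v|^4$ for large $|v|$.\hfill$\square$

\sub{2.4}{Proofs of Lemmas \ref{lem:basic}--\ref{lem:overlap}}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
The bound $\|a(G_x)\Psi\|\le C\|N^{1/2}\Psi\|_1$ is \cite[Lemma 10]{FS14}. It is a consequence of $\sup_q\int|k|^{-2}(1+|q+k|^2)^{-1}\D k<\infty$. Together with its adjoint it gives (i).

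For (ii), note that $\la k\ra^nf_0\in\mathfrak h$ for all $n$, and that $\varphi_0^2*|x|^{-1}$ is bounded with all its derivatives. The claim on $R_y$ follows from
\[
R_y=\big(h_y+|\varphi_y\ra\la\varphi_y|\big)^{-1}-|\varphi_y\ra\la\varphi_y| .
\]

Part (iii) is the Lieb--Yamazaki bound \cite{LY58}, see also \cite[Lemma A.5]{Gri17}. It is unaffected by conjugation with a Weyl operator.

For (iv), we have $b_j=e^{-B}a(e_j)e^{B}$ with $B=\frac14\sum_j(\ln\omega_j)\big(a^*(e_j)^2-a(e_j)^2\big)$. By \eqref{freq} the coefficients are square summable, so
\[
|\la\xi,[B,(N_\perp+1)^n]\xi\ra|\le C_n\la\xi,(N_\perp+1)^n\xi\ra .
\]
Gronwall's inequality shows that $e^{\pm B}$ is bounded on $D(N_\perp^{n/2})$, which is the equivalence of norms. The other claims follow because $\HH_\perp$ commutes with $Z$, $\Pi$ and $N_b$, and $e^{i\tau\HH}Ze^{-i\tau\HH}=Z+\tau\Pi/m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:duh}]
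Let $w=u(\tau)-\UU(\tau)u(0)$. The group $\UU$ is unitary on the dual of $\mathcal Q$ with the norm $\|\cdot\|_*$, and its generator there has domain $\mathcal Q$. By Duhamel's formula in this space, $\|w\|_*$ is bounded by the modulus of the integral in the statement. It remains to observe that
\[
\|w\|_+=\|(H+C_0)w\|_*\le\|Hu(\tau)\|_*+\|Hu(0)\|_*+C_0\|w\|_* .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
A vector $\Psi$ lies in $\mathscr D^{\pm1}$ precisely when $y\mapsto e^{-iyP}\Psi$ is smooth with respect to all the norms $\|(N+1)^n\cdot\|_{\pm1}$. The analogous statement holds for $\mathscr D$ and $e^{-iyP_f}$. Conjugation by $e^{-iyP}$ leaves $N$ and $\phi(G_x)$ unchanged, and it replaces $\varphi_0,f_0,R$ by $\varphi_y,f_y,R_y$. So (i) follows from Lemma \ref{lem:basic}(i),(ii).

For the same reason, the family $\HH_\perp^y=e^{-iyP_f}\HH_\perp e^{iyP_f}$ is smooth in $y$ with values in $\mathscr L(D(N^{n+1}),D(N^n))$. By Lemma \ref{lem:basic}(iv), $e^{-is\HH_\perp^y}$ is bounded on $D(N^n)$ uniformly in $s$ and $y$. Repeated use of Duhamel's formula shows that for $\xi\in\mathscr D$ the vector
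\[
e^{-iyP_f}e^{-is\HH_\perp}\xi=e^{-is\HH_\perp^y}e^{-iyP_f}\xi
\]
is smooth in $y$ in every $D(N^n)$, with derivatives of order $j$ bounded by $C\la s\ra^j$. Integration against the Fourier transform of $F$ gives (ii).

We turn to (iii). If $\la k\ra^nf\in\mathfrak h$, then $v_f\varphi_0\in H^{n+1}$ and $Rv_f\varphi_0\in H^{n+3}$. Since
\[
Kf(k)=4\int G_x(k)\,\varphi_0(x)\,(Rv_f\varphi_0)(x)\,\D x,
\]
it follows that $\la k\ra^{n+4}Kf\in\mathfrak h$. By induction the $e_j$ decay rapidly, and so the $b_j^*$ preserve $\mathscr D$.

The eigenvalue $E_0$ of $\HH_\perp$ is isolated, so (ii) gives $\mathbb P_{E_0}\Omega\in\mathscr D$. This vector is a nonzero multiple of $g_0\otimes\Omega_b$, with $g_0$ a Gaussian. For $g\in\mathcal S(\R^3)$, the operator $|g\ra\la g_0|$ is an integral of the Weyl operators $e^{i(v\cdot Z-z\cdot\Pi)}$ against a Schwartz function of $(v,z)$. These Weyl operators preserve $\mathscr D$, with bounds that are polynomial in $(v,z)$. Hence $\mathscr C\subset\mathscr D$.

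Finally, $k_i\zeta_j\in\mathfrak h_\perp$ by parity, and therefore
\[
P_{f,i}-P_{\perp,i}=\frac2m\sum_j\big(a^*(k_i\zeta_j)a(\zeta_j)+\text{h.c.}\big).
\]
Inserting $2a(\zeta_j)=mZ_j+i\Pi_j$ gives \eqref{Pf}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:overlap}]
Since $\|f_0-f_y\|\ge c\min\{|y|,1\}$, we have $\|d(z)\|\ge c\min\{|z|,\alpha\}$. For $z\ne0$ let $d=d(z)$ and $e=d/\|d\|$. Then $[\phi(e),W(d)]=2\|d\|W(d)$. Iterating this identity $2n$ times gives
\[
|\la\xi,W(d)\xi'\ra|\le C_n\|d\|^{-2n}\,\|(N+1)^n\xi\|\,\|(N+1)^n\xi'\| .
\]
As $P_f$ commutes with $N$, this proves \eqref{ov1} for $|z|\ge1$. For $|z|<1$ the bound is trivial. For \eqref{ov2} write $S_z=e^{-iz\cdot\Pi}W(r(z))e^{-i\eps z\cdot P_f}$ and use $\|r(z)\|\le C\eps|z|^2$.
\end{proof}

\sub{2.5}{Proofs of Propositions \ref{prop:gap} and \ref{prop:J} and of Corollary \ref{cor}}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
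Clearly $K\ge0$. It preserves $\mathfrak r$ because $R$ is a real operator. Moreover
\[
\operatorname{Tr}K=4\int\|R^{1/2}G_\cdot(k)\varphi_0\|^2\,\D k<\infty,
\]
since $R\le C(1+p^2)^{-1}$. If $Kf=0$, then $v_f\in L^6$ is constant, and so $f=0$. Differentiating $h\varphi_0=0$ gives $2Rv_{\zeta_j}\varphi_0=\partial_j\varphi_0$, and hence $K\zeta_j=\zeta_j$.

Write $K=4B^*B$ with $Bf=R^{1/2}v_f\varphi_0$. Then
\[
4BB^*=R^{1/2}XR^{1/2},\qquad Xu=2\varphi_0\,\big(|x|^{-1}*(\varphi_0u)\big).
\]
The eigenvalues of $K$, with their multiplicities, are therefore the numbers $\kappa>0$ for which $\kappa u=RXu$ has a nonzero solution. They are the max-min values of $\la u,Xu\ra/\la u,hu\ra$ on $H^1\cap\{\varphi_0\}^\perp$. The functions $\partial_j\varphi_0$ are solutions for $\kappa=1$. We treat each angular momentum $\ell$ separately.

\smallskip\noindent\emph{The sector $\ell=0$.} Let $1_r$ be the indicator function of the ball of radius $r$. For radial $u\in L^2$ put $q_u(r)=\la1_r\varphi_0,u\ra$. Newton's theorem states that
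\[
Xu=2\int_0^\infty q_u(s)\,1_s\varphi_0\,\frac{\D s}{s^2}.
\]
Consequently $q_{RXu}=2\mathcal Gq_u$, where
\[
\mathcal Gq(r)=\int_0^\infty\mathcal G(r,s)\,q(s)\,\frac{\D s}{s^2},\qquad\mathcal G(r,s)=\la1_r\varphi_0,R\,1_s\varphi_0\ra .
\]
The symmetric kernel $\mathcal G$ is strictly positive. To see this, write $R1_s\varphi_0=g_s\varphi_0$, and abbreviate $q_0=q_{\varphi_0}$ and $w=q_0'=4\pi r^2\varphi_0^2$. The equation $h(g_s\varphi_0)=(1_s-q_0(s))\varphi_0$ reads $-(wg_s')'=w\,(1_s-q_0(s))$. Since $g_s$ is $C^1$ at the origin,
\[
-w(r)g_s'(r)=q_0(\min\{r,s\})-q_0(r)q_0(s)>0 .
\]
Thus $g_s$ is strictly decreasing. As $\int_0^\infty wg_s=0$, we get $\mathcal G(r,s)=\int_0^rwg_s>0$.

Next consider $u_*=\frac32\varphi_0+x\cdot\nabla\varphi_0$, which is orthogonal to $\varphi_0$. The function $s^2\varphi_0(sx)$ solves the Euler--Lagrange equation with multiplier $s^2\lambda$. Differentiation at $s=1$ gives $(h-X)(u_*+\frac12\varphi_0)=2\lambda\varphi_0$, and therefore $u_*=RX(u_*+\frac12\varphi_0)$. For $q_*=q_{u_*}$ this means
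\[
q_*=\mathcal G(2q_*+q_0).
\]
Since $\varphi_0u_*=\frac12\nabla\cdot(x\varphi_0^2)$, we have $q_*(r)=2\pi r^3\varphi_0(r)^2>0$. Because $\varphi_0$ is nonincreasing,
\[
q_0(r)\ge\frac{4\pi}3r^3\varphi_0(r)^2=\frac23\,q_*(r),
\]
with strict inequality for large $r$. Hence $q_*>\frac83\mathcal Gq_*$ on $(0,\infty)$.

If $u\neq0$ is radial and $\kappa u=RXu$, then $\kappa|q_u|\le2\mathcal G|q_u|$. It follows that
\[
\kappa\int_0^\infty q_*|q_u|\,\frac{\D r}{r^2}\le2\int_0^\infty(\mathcal Gq_*)\,|q_u|\,\frac{\D r}{r^2}<\frac34\int_0^\infty q_*|q_u|\,\frac{\D r}{r^2},
\]
where the last integral is finite and positive. So the largest radial eigenvalue $\kappa_0$ is smaller than $3/4$.

\smallskip\noindent\emph{The sectors $\ell\ge1$.} Let $h_\ell[a]$ and $X_\ell[a]$ be the quadratic forms of $h$ and $X$ evaluated on $a(r)Y_\ell$, with $Y_\ell$ a normalized spherical harmonic of degree $\ell$. The form $h_\ell$ increases with $\ell$. The form $X_\ell[a]=8\pi\la\varphi_0a,(-\Delta_\ell)^{-1}\varphi_0a\ra$ decreases with $\ell$, where $\Delta_\ell$ is the radial Laplacian of the sector. For profiles $a$ orthogonal to $\varphi_0$ in $L^2(r^2\D r)$ we thus have
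\[
X_1[a]\le X_0[a]\le\kappa_0h_0[a]\le\kappa_0h_1[a].
\]
By the max-min principle, the radial problem for $\ell=1$ has at most one eigenvalue above $\kappa_0$. This is the eigenvalue $1$, with profile $\varphi_0'$. In particular $X_1\le h_1$.

Finally, $(-\Delta_\ell)^{-1}$ has the positive kernel $(2\ell+1)^{-1}\min\{r,s\}^\ell\max\{r,s\}^{-\ell-1}$. For $\ell\ge2$ this is at most $3/5$ times the kernel for $\ell=1$. Hence
\[
X_\ell[a]\le\tfrac35X_1[|a|]\le\tfrac35h_1[|a|]\le\tfrac35h_\ell[a].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:J}]
For $\eta\in\mathscr C$ put $\xi_z=\theta(Z)e^{iz\cdot\Pi}\eta$. Then $\mathcal J\eta=\int\varphi_{\eps z}\otimes S_z\xi_z\,\D z$. For a bounded operator $B$ on the electron space this gives
\begin{equation}\label{gram}
\la\mathcal J\eta,B\mathcal J\eta\ra=\iint\la\varphi_{\eps z},B\varphi_{\eps z'}\ra\,\la\xi_z,S_{z'-z}\xi_{z'}\ra\,\D z\,\D z' .
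\end{equation}
Take $B=1$ and apply \eqref{ov1} with $n=2$. Since
\[
\int\la\varphi_0,\varphi_{\eps z}\ra\big(\la z\ra^{-4}+\eps^4\big)\D z\le C+\eps\|\varphi_0\|_{L^1}^2,
\]
Young's inequality yields
\[
\|\mathcal J\eta\|^2\le C\int\|(N+1)^2\xi_z\|^2\,\D z\le C\|\mathbb M^2\eta\|^2 .
\]
In the last step we used the Leibniz rule, the compact support of $\theta$ and Lemma \ref{lem:basic}(iv). As $\mathscr C$ is a core for $\mathbb M^2$, the map $\mathcal J$ extends to $D(\mathbb M^2)$.

A change of variables shows that $\mathcal Je^{-iz\cdot\Pi}=e^{-iz\cdot\mathcal P}\mathcal J$. The bounded operator $\mathcal J\mathbb M^{-2}$ thus intertwines the two unitary groups, and hence all bounded Borel functions of their generators.

Finally, $e^{-iz\cdot\Pi}\xi_z=\theta(Z-z)\eta$, so that $\iota\eta=\int\varphi_0\otimes e^{-iz\cdot\Pi}\xi_z\,\D z$. By \eqref{Pf}, the norms $\|P_f\xi_z\|$ and $\|(N+1)^{1/2}\xi_z\|$ decay rapidly in $z$. The bound $\|\mathcal J\eta-\iota\eta\|\le C_\eta\eps$ now follows from \eqref{ov2} and $\|\varphi_{\eps z}-\varphi_0\|\le C\eps|z|$.
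\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Both density matrices depend continuously on $\eta$ in trace norm, uniformly in $t$ and $\alpha$. So we may assume $\eta\in\mathscr C$. Let $\|B\|\le1$ and $\beta(y)=\la\varphi_y,B\varphi_y\ra$. This function is bounded and Lipschitz, uniformly in $B$. Put $\psi_\tau=e^{-i\tau\HH_\alpha}\eta$. By Theorem \ref{thm:2} and duality it suffices to show that
\begin{equation}\label{goal}
\la\mathcal J\psi_\tau,B\mathcal J\psi_\tau\ra=\la\eta,\beta(\eps\tau\Pi/m)\eta\ra+o(1),
\end{equation}
uniformly in $B$ and in $|\tau|\le\eps^2t_\alpha=o(\alpha^2)$.

The vectors $\psi_\tau$ lie in $\mathcal S(\R^3)\otimes\mathcal V'$, for a fixed finite sum $\mathcal V'$ of blocks. Differentiating the matrices $M(\tau,v)$ in $v$ shows that $\|\psi_\tau\|_{b,n}\le C\la\tau\ra^b$. Let $\xi_z=\theta(Z)e^{iz\cdot\Pi}\psi_\tau$ and $\nu(z)=\|(N+1)^4\xi_z\|+\|P_f\xi_z\|$. Using \eqref{Pf} and the compact support of $\theta$ we obtain
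\[
\int\Big(1+\frac{|z|}{\la\tau\ra}\Big)^4\nu(z)^2\,\D z\le C,\qquad\text{and hence}\qquad\|\nu\|_{L^1}^2\le C\la\tau\ra^3\le C\alpha^6 .
\]

We use \eqref{gram} for $\psi_\tau$, and take $L\ge1$ larger than the diameter of the support of $\theta$. By \eqref{ov1} with $n=4$, the region $|z-z'|>L$ contributes at most $C(L^{-5}+\eps^8\alpha^6)$. In the region $|z-z'|\le L$ we replace $\la\varphi_{\eps z},B\varphi_{\eps z'}\ra$ by $\beta(\eps z)$ and $S_{z'-z}$ by $e^{-i(z'-z)\cdot\Pi}$. By \eqref{ov2} this costs at most $C\eps L^5$. The new integrand is
\[
\beta(\eps z)\,\la\theta(Z-z)\psi_\tau,\theta(Z-z')\psi_\tau\ra ,
\]
which vanishes for $|z-z'|>L$. Its integral equals $\la\psi_\tau,\beta(\eps Z)\psi_\tau\ra+O(\eps)$. Choosing $L=\alpha^{1/10}$, we conclude that
\[
\la\mathcal J\psi_\tau,B\mathcal J\psi_\tau\ra=\la\psi_\tau,\beta(\eps Z)\psi_\tau\ra+O(\eps^{1/2}).
\]

If $|\tau|\le\alpha^{1/2}$, both sides of \eqref{goal} are equal to $\beta(0)+O(\eps^{1/2})$. For larger $|\tau|$ write $\psi_\tau=e^{-i\tau\Pi^2/2m}\tilde\psi_\tau$. The distribution of $\Pi$ in $\tilde\psi_\tau$ is the same as in $\eta$. Only the Doppler term moves $Z$ in $\tilde\psi_\tau$, so that $\|Z^2\tilde\psi_\tau\|\le C\la\eps\tau\ra^2$. Since
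\[
e^{i\tau\Pi^2/2m}\,\beta(\eps Z)\,e^{-i\tau\Pi^2/2m}=e^{-imZ^2/2\tau}\,\beta(\eps\tau\Pi/m)\,e^{imZ^2/2\tau},
\]
we find
\[
\big|\la\psi_\tau,\beta(\eps Z)\psi_\tau\ra-\la\eta,\beta(\eps\tau\Pi/m)\eta\ra\big|\le\frac{C\la\eps\tau\ra^2}{|\tau|}\le C\big(\eps^{1/2}+\eps^2|\tau|\big)=o(1).
\]
This proves \eqref{goal}. In the vacuum, the $\Pi_j$ are independent centered Gaussians of variance $\|\zeta_j\|^2=m/2$, which gives the formula for $\mu_\Omega$.
\end{proof}

\end{document}
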